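\documentclass[]{article}
\title{Sub-Riemannian mean curvature flow in $SE(2)$:\\ existence from the largest subsolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Citti, Franceschiello, Sanguinetti and Sarti that the mean curvature flow in the roto-translation group has a Lipschitz vanishing viscosity solution, which is also a viscosity solution. The starting point is that rigid motions and time shifts preserve subsolutions, so that the largest subsolution is as continuous as the initial datum allows. This solves the degenerate equation and all its regularizations at once, with uniform estimates, without differentiating the equation and without a comparison principle for viscosity solutions. The constant in the gradient estimate is explicit and depends only on the radius of the cylinder outside which the datum is constant. An example shows that this dependence is necessary.
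\end{abstract}

\section{Introduction}

This note concerns the equation behind a cortical model of image completion. Following the description of the visual cortex as a contact structure by Petitot and Tondut \cite{PT}, Citti and Sarti in \cite{CS} lifted an image to a surface in the group $SE(2)=\R^2\times S^1$, and recovered its missing parts by moving the surface by sub-Riemannian mean curvature. The level set equation of this motion is degenerate everywhere, and it is undefined at the \textit{characteristic points}, where the horizontal gradient vanishes. The main result of Citti, Franceschiello, Sanguinetti and Sarti in \cite{CFSS} is that, for a Lipschitz datum which is constant outside a cylinder, there is a viscosity solution, obtained as a vanishing viscosity limit, whose supremum and Euclidean gradient are bounded for all times in terms of those of the datum.

Their proof follows Evans and Spruck \cite{ES} in the Euclidean space, and Capogna and Citti \cite{CC} in Carnot groups. A regularized equation is solved on larger and larger cylinders by the quasilinear theory of \cite{LSU}. It is then differentiated along right invariant vector fields, and the maximum principle is applied to the derivatives. Baspinar and Citti in \cite{BC} rely on this construction in their study of uniqueness, and show with a radial barrier that the solution remains constant outside a cylinder. Riemannian approximation and gradient estimates are also the method of Bombardieri, Fogagnolo and Franceschi \cite{BFF} for mean-convex sets in the Heisenberg group.

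Other constructions give different conclusions. Dirr, Dragoni and von Renesse in \cite{DDR} obtained a semicontinuous solution from a stochastic control problem. Deterministic games were used by Ferrari, Liu and Manfredi \cite{FLM} for axisymmetric data in the Heisenberg group, and by Ochoa and Ruiz \cite{OR}, without a comparison principle, in Carnot groups. Cesaroni, Novaga and Pozzi \cite{CNP} constructed flat flows in the Heisenberg group by minimizing movements.

\bigskip

Here we take the supremum of all subsolutions. This is Perron's method, adapted to viscosity solutions by Ishii \cite{I} (see also \cite[Section 4]{CIL}) and applied to the Euclidean flow by Chen, Giga and Goto \cite{CGG}. Ilmanen \cite{Il} describes the level set flow in a similar way, as a largest subsolution among sets. Normally the continuity of the supremum is deduced from a comparison principle, which is precisely what characteristic points make difficult. We use symmetry instead: a translate of a competitor, lowered by a small constant, is again a competitor. This device goes back to the work of Walsh \cite{W} on plurisubharmonic envelopes. That left translations give the appropriate modulus of continuity on a group is known from \cite{CC} and from Liu, Manfredi and Zhou \cite{LMZ}. Our contribution is the observation that Walsh's device replaces both the construction of the approximate solutions and their a priori estimates. The exhaustion by cylinders, the commutators and the linearized equation are no longer needed, and the only outside tool is the Arzel\`a--Ascoli theorem. Parabolic regularity is quoted once, in Remark \ref{smooth}, only to record that the approximate solutions are classical.

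\bigskip

In Section \ref{sec2} we introduce the operators and list the four properties that we need. Section \ref{sec3} contains the proof of the existence result, Theorem \ref{main}. Section \ref{sec4} is not part of that proof. It shows that the constant in the gradient estimate, which is left unspecified in the existence theorem of \cite{CFSS}, has to depend on the cylinder.

\section{Sub-Riemannian operators in $SE(2)$}\label{sec2}

\subsection{The sub-Riemannian structure}

We write $G=\R^2\times S^1$ and $Q=G\times[0,\infty)$. Points of $G$ are denoted by $\xi=(z,\theta)$, with $z=x+iy$. The Euclidean gradient and Hessian on $G$ are $\nabla_E$ and $D^2_E$, and $C^2_b$ is the space of $C^2$ functions on $G$ which are bounded together with their first and second derivatives. Set
$$X_1=\cos\theta\,\partial_x+\sin\theta\,\partial_y,\qquad X_2=\partial_\theta,\qquad X_3=-\sin\theta\,\partial_x+\cos\theta\,\partial_y .$$
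The left translations of the group are the \textit{rigid motions}
$$g(z,\theta)=(a+e^{i\alpha}z,\ \theta+\alpha),\qquad a\in\mathbb C,\ \alpha\in\R .$$
They act transitively, and the chain rule gives $X_j(\phi\circ g)=(X_j\phi)\circ g$ for $j=1,2,3$.

\subsection{Mean curvature flow and its regularizations}

Put $(X_1^\epsilon,X_2^\epsilon,X_3^\epsilon)=(X_1,X_2,\epsilon X_3)$ and $\nabla_\epsilon u=(X_1^\epsilon u,X_2^\epsilon u,X_3^\epsilon u)$, so that $\nabla_0u$ is the horizontal gradient. The mean curvature flow is the problem
\begin{equation}\label{mcf}
u_t=\sum_{i,j=1}^2\Big(\delta_{ij}-\frac{X_iu\,X_ju}{|\nabla_0u|^2}\Big)X_iX_ju,\qquad u(\cdot,0)=u_0 .
\end{equation}
Its regularization in \cite{CFSS} depends on three parameters $\lambda=(\epsilon,\tau,\sigma)$:
\begin{equation}\label{reg}
u_t=\sum_{i,j=1}^3\Big((1+\sigma)\delta_{ij}-\frac{X^\epsilon_iu\,X^\epsilon_ju}{|\nabla_\epsilon u|^2+\tau}\Big)X^\epsilon_iX^\epsilon_ju,\qquad u(\cdot,0)=u_0 .
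\end{equation}
We allow every $\lambda\in[0,1]^3$, so that (\ref{mcf}) is the case $\lambda=0$. Throughout the paper we assume that, for some $S>0$,
\begin{equation}\label{datum}
u_0\in C(G),\qquad u_0\ \mbox{is equal to a constant $c$ for}\ x^2+y^2\ge S .
\end{equation}

Let $F^+_\lambda[\phi]$ and $F^-_\lambda[\phi]$ be, at each point, the maximum and the minimum of
$$\sum_{i,j=1}^3\big((1+\sigma)\delta_{ij}-\nu_i\nu_j\big)X_i^\epsilon X_j^\epsilon\phi$$
over the vectors $\nu\in\R^3$ such that
\begin{equation}\label{nu}
|\nu|\le1,\qquad \sqrt{|\nabla_\epsilon\phi|^2+\tau}\ \nu=\nabla_\epsilon\phi .
\end{equation}
Where the right hand side of (\ref{reg}) is defined, there is only one such $\nu$. Both operators then reduce to that right hand side, which we denote by $F_\lambda[\phi]$. Elsewhere $\nu$ ranges over the unit ball. We will use the following properties.

\begin{itemize}
\item[(P1)] $F^+_\lambda[\phi]$ is an upper semicontinuous function of $(\lambda,\theta,\nabla_E\phi,D_E^2\phi)$, because (\ref{nu}) is a closed condition and $\nu$ is bounded. Hence $F^-_\lambda[\phi]=-F_\lambda^+[-\phi]$ is lower semicontinuous.
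\item[(P2)] $F^+_\lambda[\psi]\le F^+_\lambda[\phi]$ at a local maximum of $\psi-\phi$. Indeed at such a point the admissible $\nu$ are the same for both functions and the matrix $X^\epsilon_iX^\epsilon_j(\psi-\phi)=D_E^2(\psi-\phi)(X_i^\epsilon,X_j^\epsilon)$ is negative semidefinite, while $(1+\sigma)I-\nu\otimes\nu$ is positive semidefinite.
\item[(P3)] $F^\pm_\lambda[\phi\circ g]=F^\pm_\lambda[\phi]\circ g$ for every rigid motion $g$.
\item[(P4)] $|F^\pm_\lambda[f]|\le K(f):=2\sum_{i,j=1}^3\|X_iX_jf\|_\infty$ for $f\in C^2(G)$.
\end{itemize}

\section{Existence of viscosity solutions}\label{sec3}

After recalling the definitions, we solve (\ref{reg}) for all values of $\lambda$ by one argument. We then let $\lambda$ tend to $0$ and read off the gradient estimate.

\subsection{The notion of viscosity solution}

\subsubsection{Viscosity solutions}

\begin{definition}\label{defvisc}
A function $v\in C(Q)$ is a subsolution for the parameter $\lambda$ if $\phi_t\le F_\lambda^+[\phi]$ at every point with $t>0$ near which $\phi$ is of class $C^2$ and at which $v-\phi$ has a local maximum. It is a supersolution if $-v$ is a subsolution, that is, if $\phi_t\ge F_\lambda^-[\phi]$ at the local minima of $v-\phi$. A viscosity solution of (\ref{reg}) is a subsolution and supersolution which equals $u_0$ at $t=0$.
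\end{definition}

For $\lambda=0$ this is the notion of \cite{ES,CC}, and the one verified in \cite{CFSS}: at a characteristic point the inequality must hold with coefficients $\delta_{ij}-\nu_i\nu_j$, $i,j=1,2$, for some $|\nu|\le1$.

Being a subsolution is a local property. It is preserved by adding constants, by shifting time, by taking the maximum of two subsolutions and, by (P3), by rigid motions. By (P2), a $C^2$ function with $\psi_t\le F_\lambda^+[\psi]$ is a subsolution.

\subsubsection{Vanishing viscosity solutions}

\begin{definition}\label{defvan}
A vanishing viscosity solution of (\ref{mcf}) is a locally uniform limit on $Q$ of bounded solutions of (\ref{reg}), with parameters $\lambda_k\in(0,1]^3$ tending to $0$.
\end{definition}

We need the usual stability property. Thanks to (P1), characteristic points require no separate treatment and the three parameters need not be related.

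\begin{lemma}\label{stability}
Let $v_k$ be a subsolution for $\lambda_k$. If $\lambda_k\to\lambda$ and $v_k\to v$ locally uniformly on $Q$, then $v$ is a subsolution for $\lambda$. In particular every vanishing viscosity solution is a viscosity solution of (\ref{mcf}).
\end{lemma}

\begin{proof}
Let $v-\phi$ have a local maximum at $q_0=(\xi_0,t_0)$, with $t_0>0$. Adding $|q-q_0|^4$ to $\phi$, we make the maximum strict. Then, for large $k$, $v_k-\phi$ has local maxima at points $q_k\to q_0$, where $\phi_t\le F^+_{\lambda_k}[\phi]$. By (P1), $\phi_t\le F^+_\lambda[\phi]$ at $q_0$. For the last assertion apply this to the approximate solutions and to their opposites.
\end{proof}

\subsection{Solution of the equation for all values of the parameters}

Fix $\lambda\in[0,1]^3$. Let $\V$ be the set of the subsolutions $v$ which are bounded above and satisfy $v(\cdot,0)\le u_0$, and define
$$u^\lambda=\sup_{v\in\V}v,\qquad\qquad \omega(s)=\inf_{f\in C_b^2}\big(2\|u_0-f\|_\infty+K(f)\,s\big).$$
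The function $\omega$ does not depend on $\lambda$. By (\ref{datum}), $u_0$ is a uniform limit of functions in $C^2_b$, so $\omega(s)\to0$ as $s\to0$.

\begin{theorem}\label{perron}
The function $u^\lambda$ is a viscosity solution of (\ref{reg}). For all $(\xi,t)\in Q$, all $s>0$ and all rigid motions $g$ it satisfies
\begin{align}
\min u_0\le u^\lambda(\xi,t)&\le\max u_0,\label{sup}\\
|u^\lambda(g\xi,t)-u^\lambda(\xi,t)|&\le\|u_0\circ g-u_0\|_\infty,\label{space}\\
|u^\lambda(\xi,t+s)-u^\lambda(\xi,t)|&\le\omega(s).\label{time}
\end{align}
\end{theorem}

In the proof, subsolutions are compared only with smooth functions, and for this the definition is enough.

\begin{lemma}\label{barrier}
Let $v$ be a subsolution bounded above, and let $v(\cdot,0)\le f$ with $f\in C_b^2$. Then $v\le f+Kt$ with $K=K(f)$. If $\tau>0$, the same holds for any $K\ge0$ such that $F_\lambda[f]\le K$ on $G$.
\end{lemma}

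\begin{proof}
The function $h=\sqrt{1+|z|^2}$ has bounded first and second derivatives. Fix $K'>K$. For small $\delta>0$ we have $F^+_\lambda[f+\delta h]<K'$ on $G$. This follows from (P4) in the first case, and from the uniform continuity of $F_\lambda$ on bounded sets of its arguments in the second. The function $v-f-\delta h-K't$ tends to $-\infty$ at infinity, so it has a maximum on $Q$. A maximum with $t>0$ would give $K'\le F_\lambda^+[f+\delta h]$. Hence it is attained at $t=0$, and it is negative. Let $\delta\to0$ and then $K'\to K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perron}]
We write $u=u^\lambda$.

\textit{Step 1: bounds.} The constant $\min u_0$ belongs to $\V$, and by Lemma \ref{barrier} no element of $\V$ exceeds $\max u_0$. This is (\ref{sup}). Now fix $f\in C_b^2$ and put $d=\|u_0-f\|_\infty$, $K=K(f)$. By (P4) the function $\ell=f-d-Kt$ belongs to $\V$. Applying Lemma \ref{barrier} to $f+d$ we obtain
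\begin{equation}\label{initial}
u_0-2d-Kt\ \le\ \ell\ \le\ u\ \le\ u_0+2d+Kt .
\end{equation}
Since $d$ can be taken arbitrarily small, $u(\cdot,0)=u_0$.

\textit{Step 2: continuity.} Let $v\in\V$. The function $v(g\xi,t)-\|u_0\circ g-u_0\|_\infty$ is again in $\V$, so it lies below $u$. Taking the supremum over $v$, and repeating the argument with $g^{-1}$, we get (\ref{space}).

We do the same in time. Let $m>2d+Ks$. By (\ref{initial}) the function $v(\xi,t+s)-m$ is in $\V$. So is
$$\tilde v(\xi,t)=\begin{cases}\ell(\xi,t)&\mbox{if } t\le s,\\ \max\{\ell(\xi,t),\ v(\xi,t-s)-m\}&\mbox{if } t> s,\end{cases}$$
because (\ref{initial}) gives $v(\cdot,0)-m<\ell(\cdot,s)$, so that $\tilde v=\ell$ in a neighborhood of $\{t=s\}$. Both functions lie below $u$. Taking the supremum over $v$ gives $|u(\xi,t+s)-u(\xi,t)|\le m$, and (\ref{time}) follows.

By (\ref{datum}), $\|u_0\circ g-u_0\|_\infty\to0$ as $g$ tends to the identity. Every point close to a given $\xi$ is of the form $g\xi$ with $g$ close to the identity. Hence $u$ is continuous, and in fact the family $\{u^\lambda\}$ is equicontinuous at each point of $Q$.

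\textit{Step 3: the equation.} Let $\eta>0$. Since $u$ is continuous, every point has a neighborhood on which some $v\in\V$ exceeds $u-\eta$. The maximum of finitely many such $v$ does so on any given compact set. Thus $u$ is a locally uniform limit of elements of $\V$, and it is a subsolution by Lemma \ref{stability}.

Suppose that $u$ is not a supersolution. Then $u-\phi$ has a local minimum, equal to $0$, at a point $q_0$ with $t_0>0$ where $\phi_t<F_\lambda^-[\phi]$. Subtracting $|q-q_0|^4$ from $\phi$, we make the minimum strict. By (P1), $\phi$ is a subsolution in a small ball $B$ centered at $q_0$, with $\overline B\subset\{t>0\}$, and $\phi+\eta<u$ on $\partial B$ for some $\eta>0$. The function equal to $\max\{u,\phi+\eta\}$ in $B$ and to $u$ elsewhere belongs to $\V$ and exceeds $u$ at $q_0$. This contradicts the definition of $u$.
\end{proof}

The case $\lambda=0$ already gives a continuous viscosity solution of the mean curvature flow, with no approximation of the equation.

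\subsection{Existence result}

It remains to obtain a solution as a vanishing viscosity limit and to bound its Euclidean gradient on all of $G$. A rotation moves distant points by a large amount, so (\ref{space}) controls $\partial_\theta u$ only for bounded $z$. The next lemma shows that nothing more is needed.

\begin{lemma}\label{halfplane}
Let $u$ be a vanishing viscosity solution and let $H\subset\R^2$ be an open half-plane. If $u_0=c$ for $z\in H$, then $u=c$ for $z\in H$ and all $t\geq0$.
\end{lemma}

\begin{proof}
By (P3) we may assume that $H=\{x>0\}$, and we may also assume that $c=0$. Let $M=\|u_0\|_\infty$, $n>0$ and $\psi(x)=M(1-\tanh nx)$. Then $|u_0|\le\psi$ and $|\psi''|\le2n|\psi'|\le2n^2M$. Put $p=(\cos\theta,0,-\epsilon\sin\theta)$, so that $|p|\le1$ and $\nabla_\epsilon\psi=\psi'p$. For $\tau>0$ we have $\nu_2=0$. Moreover $X_2X_2\psi=0$, and $X_i^\epsilon X_j^\epsilon\psi=\psi''p_ip_j$ for $i,j\in\{1,3\}$. Therefore
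$$F_\lambda[\psi]=|p|^2\psi''\Big(\sigma+\frac{\tau}{|p|^2\psi'^2+\tau}\Big)\le2n^2M\sigma+n\sqrt\tau ,$$
where we used $2|p||\psi'|\sqrt\tau\le|p|^2\psi'^2+\tau$. Apply Lemma \ref{barrier}, with this constant, to the approximate solutions and to their opposites. As $\lambda_k\to0$ we obtain $|u|\le\psi$. Finally let $n\to\infty$.
\end{proof}

We can now prove the theorem of \cite{CFSS}. Its regularity class $C^{1,0}$ is understood, as in the estimates given there, as Lipschitz in space and continuous in time.

\begin{theorem}\label{main}
Let $u_0$ satisfy (\ref{datum}). Then (\ref{mcf}) has a vanishing viscosity solution $u$, and $u$ is a viscosity solution. It equals $c$ for $x^2+y^2\ge S$, it has modulus of continuity $\omega$ in time, and for all $t\ge0$
\begin{equation}\label{finalsup}
\|u(\cdot,t)\|_\infty\le\|u_0\|_\infty .
\end{equation}
If $u_0$ is Lipschitz continuous, so is $u(\cdot,t)$, and for all $t\ge0$
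\begin{equation}\label{finalgrad}
\|\nabla_Eu(\cdot,t)\|_\infty\le2\big(1+\sqrt S\,\big)\,\|\nabla_Eu_0\|_\infty .
\end{equation}
\end{theorem}

\begin{proof}
The functions $u^\lambda$ are uniformly bounded and equicontinuous. By the Arzel\`a--Ascoli theorem, any sequence $\lambda_k\to0$ in $(0,1]^3$ has a subsequence along which they converge locally uniformly. The limit $u$ is a vanishing viscosity solution, and hence a viscosity solution by Lemma \ref{stability}. It inherits (\ref{sup}), (\ref{space}) and (\ref{time}). Let $R=\sqrt S$. The set $\{|z|>R\}$ is a union of open half-planes, so $u=c$ for $|z|\ge R$ by Lemma \ref{halfplane}.

Let $L=\|\nabla_Eu_0\|_\infty$. Choosing translations in (\ref{space}), we see that $u$ is $L$-Lipschitz in $z$. For the rotation $g(z,\theta)=(e^{i\alpha}z,\theta+\alpha)$ we have $\|u_0\circ g-u_0\|_\infty\le(1+R)L|\alpha|$, because the difference vanishes for $|z|\ge R$. Thus for $|z|\le R$
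$$|u(z,\theta+\alpha,t)-u(z,\theta,t)|\le L|z-e^{i\alpha}z|+|u(g\xi,t)-u(\xi,t)|\le(1+2R)L|\alpha| .$$
For $|z|\ge R$ the left hand side is $0$. Adding the Lipschitz constants in $z$ and in $\theta$ gives (\ref{finalgrad}).
\end{proof}

If $u_0\in C^2$, then $\omega(s)\le K(u_0)s$, and $u$ is Lipschitz in space and time jointly.

\begin{remark}\label{smooth}
Theorem \ref{main} holds as it stands if the solutions in Definition \ref{defvan} are required to be classical, because $u^\lambda$ is smooth for $t>0$ when $\epsilon,\tau,\sigma>0$. Indeed, in coordinates (\ref{reg}) reads $u_t=\sum a_{ij}(\theta,\nabla_Eu)\partial_{ij}u+b(\theta,\nabla_Eu)$, where $a(\theta,P)$ and $b(\theta,P)$ are smooth and, for some $C=C(\lambda)$,
$$C^{-1}I\le a\le CI,\qquad (1+|P|)|\partial_Pa|+|\partial_\theta a|+|\partial_Pb|\le C,\qquad |b|+|\partial_\theta b|\le C(1+|P|).$$
It is classical that for such an equation the Dirichlet problem in $B\times(t_1,t_2)$, with $B$ a ball and continuous data on the parabolic boundary, has a solution $U$ which is smooth inside and continuous up to the boundary (see \cite[Chapter VI]{LSU}, \cite[Chapter XII]{L}). Take $u^\lambda$ as boundary datum on a small cylinder. By Definition \ref{defvisc}, for $\delta>0$ neither of the functions $\pm(u^\lambda-U)-\delta/(t_2-t)$ has an interior maximum. Hence $u^\lambda=U$. Neither the construction nor the estimates above use this fact.
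\end{remark}

\section{The constant in the gradient estimate}\label{sec4}

In \cite{CFSS} the gradient estimate for the solutions of (\ref{reg}) is stated with constant $1$. The argument given there for $\partial_\theta u$ applies the maximum principle over a unit disc without accounting for the lateral boundary, and in \cite{BC} the estimate is quoted with a constant depending on a compact set. We show that no absolute constant is possible, so the presence of $S$ in (\ref{finalgrad}) is not a loss due to our method.

\begin{proposition}
For every $T\ge1$ there is a smooth, compactly supported $u_0$ with $\|\nabla_Eu_0\|_\infty\le10$ such that, for every vanishing viscosity solution $u$ of (\ref{mcf}), the Lipschitz constant of $u(\cdot,T)$ is at least $\sqrt T/(16\pi)$.
\end{proposition}

\begin{proof}
We construct a bump which keeps a fixed height while it becomes thin in $\theta$. Put $w=1-\cos\theta$. If $\phi$ depends on $\xi$ only through $(y,w)$, then $X_1\phi=\phi_y\sin\theta$ and $X_2\phi=\phi_w\sin\theta$, and at non-characteristic points
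\begin{equation}\label{planar}
F_0[\phi]=w(2-w)\,\frac{\phi_w^2\phi_{yy}-2\phi_y\phi_w\phi_{yw}+\phi_y^2\phi_{ww}}{\phi_y^2+\phi_w^2}.
\end{equation}

\textit{The datum.} We use an analogue of the grim reaper curve. Let $\gamma=1/(56T)$ and $w_0=\gamma e^{-\pi/(2\gamma)}$. On the interval $J=(\gamma e^{-\pi/\gamma},\gamma)$ define $\rho$ by
$$\rho(w_0)=0,\qquad\rho'(w)=\tan\big(\gamma\log(w/w_0)\big).$$
Then $\rho\ge0$, $\rho\to+\infty$ at both ends of $J$, and $w\rho''=\gamma(1+\rho'^2)$. Let $\chi=y^2+\rho(w)$. On the set $\{\chi\le1/4\}$ we have
$$F_0^+[\chi]\le2w\Big(2+\frac{\rho''}{1+\rho'^2}\Big)\le6\gamma .$$
At non-characteristic points this follows from (\ref{planar}), since $\chi_y^2\le1$. At the remaining points $y=\rho'=0$, and the matrix $(X_iX_j\chi)_{i,j\le2}$ is $w(2-w)\,\mathrm{diag}(2,\rho'')$, which gives the same bound. The set $\{\chi\le1/4\}$ is compact in the variables $(y,\theta)$. Hence, with $h=\sqrt{1+|z|^2}$, property (P1) provides $\eta\in(0,1/16]$ such that
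\begin{equation}\label{strict}
F_0^+[\chi+\eta h]<7\gamma\qquad\mbox{on }\{\chi\le1/4\}.
\end{equation}
Take $u_0=\zeta(y^2+2w+\eta h)$, where $\zeta:\R\to[0,1]$ is smooth, $|\zeta'|\le2$, $\zeta=1$ on $(-\infty,1/3]$ and $\zeta=0$ on $[1,\infty)$. By Lemmas \ref{stability}, \ref{barrier} and \ref{halfplane}, $u$ is a viscosity solution, $0\le u\le1$, and $u=0$ wherever $|y|\ge1$ or $|z|\ge1/\eta$.

\textit{The height.} For $w\in J$ let $\beta=1/4-\chi-\eta h-7\gamma t$. The set $\{\beta\ge0\}$ is compact, and $u_0=1$ where $\beta(\cdot,0)\ge0$. If $u-\beta$ were negative somewhere, it would have a minimum at a point with $t>0$ and $\chi<1/4$. There $-7\gamma\ge F_0^-[\beta]=-F_0^+[\chi+\eta h]$, against (\ref{strict}). So $u\ge\beta$. If $\theta_0\in(0,\pi)$ corresponds to $w_0$, we obtain $u(0,\theta_0,T)\ge1/16$.

\textit{The width.} Let $\phi=2-y^2-(2+t)w$ and $\Phi=\max\{\phi,0\}^3$. Then $\Phi$ is of class $C^2$ and $\Phi(\cdot,0)\ge u_0$. If $u>\Phi$ somewhere, then $u-\Phi-\delta t$ has a positive maximum for some $\delta>0$. At the maximum point $t>0$ and $\Phi<u\le1$, which forces $|y|<1$ and then $w>0$. Moreover $\Phi_t+\delta\le F_0^+[\Phi]$. This is impossible if $\phi\le0$, since the first and second derivatives of $\Phi$ then vanish. If $\phi>0$, then $w<1$, and (\ref{planar}) gives
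$$F_0[\phi]=-w(2-w)\frac{2(2+t)^2}{4y^2+(2+t)^2}\le-w=\phi_t .$$
Thus $F_0[\Phi]=3\phi^2F_0[\phi]\le\Phi_t$, which is again impossible. So $u\le\Phi$.

At $\theta_1=\pi/\sqrt T$ we have $w\ge2\theta_1^2/\pi^2=2/T>w_0$. Hence $u(0,\theta_1,T)=0$ and $0<\theta_0<\theta_1$. The function $u(0,\cdot,T)$ therefore drops by at least $1/16$ over an interval shorter than $\pi/\sqrt T$.
\end{proof}

\section{Conclusions}

The existence theorem for the mean curvature flow in $SE(2)$ follows from the invariance of the class of subsolutions and from one barrier, which keeps the solution constant outside the initial cylinder. The argument covers continuous data, allows the three parameters to tend to $0$ in any way, and gives a gradient bound which is uniform in time. It does not address uniqueness. In particular we do not claim that the vanishing viscosity solution coincides with the largest subsolution for $\lambda=0$.

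\end{document}
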